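# The graph of a Weyl algebra endomorphism is simple: a proof without Bernstein's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lauritzen and Thomsen proved that the graph of an endomorphism of a Weyl algebra in characteristic zero is a simple holonomic bimodule. More generally, they proved that a bimodule finitely generated on one side is holonomic, and that a nonzero bimodule cyclic on one side is free on that side and simple. Their proof rests on Bernstein's inequality for the Weyl algebra in twice as many variables. We prove all these statements by a short dimension count. It uses only the monomial basis of the Weyl algebra and the fact that the algebra is a simple domain. The argument also applies to algebras for which Bernstein's inequality is false.

## 1. Introduction

Let $k$ be a field of characteristic zero and let $n\ge1$. The Weyl algebra $A=A_n(k)$ has generators $x_1,\dots,x_n,\partial_1,\dots,\partial_n$ and relations
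$$[x_i,x_j]=[\partial_i,\partial_j]=0,\qquad [\partial_i,x_j]=\delta_{ij}.$$
Endomorphisms are unital and $k$-linear, and $k$ acts centrally on all bimodules. The *graph* $A^f$ of an endomorphism $f$ is the space $A$ with the bimodule structure $a\cdot m\cdot b=amf(b)$. The *dual graph* ${}^fA$ has $a\cdot m\cdot b=f(a)mb$. Holonomicity is recalled in Section 2.

**Theorem** (Lauritzen–Thomsen [LT, Theorem 2.1 and Corollary 2.6]). *Let $M$ be a nonzero $A$-bimodule.*

1. *If $M$ is finitely generated as a left or right module, then $M$ is holonomic.*
2. *If $M$ is cyclic as a left or right module, then $M$ is free of rank one on that side and is simple as a bimodule.*
3. *For every endomorphism $f$ of $A$, the bimodules $A^f$ and ${}^fA$ are holonomic and simple.*

### Previous proofs

The proof in [LT] regards $M$ as a module over $A\otimes_kA^{\mathrm{op}}\cong A_{2n}(k)$ and bounds its growth from above. It then invokes two results of dimension theory:

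- Bernstein's inequality [B]: every nonzero finitely generated $A_{2n}(k)$-module has dimension at least $2n$.
- For every nonzero left ideal $J$, the module $A/J$ has dimension at most $2n-1$ [C, Chapter 9].

Kanel-Belov and Fedorov [KF, §3.4] recently treated left finitely generated bimodules, including the simplicity of those of rank one. Their argument also uses Bernstein's inequality for $A_{2n}(k)$. These are the two proofs I know of.

The shortest standard proof of Bernstein's inequality is Joseph's [C, Chapter 9]. For a nonzero filtered module, it shows by induction that the operators of degree at most $i$ embed in $\operatorname{Hom}_k(M_i,M_{2i})$, and then compares growth rates.

### What is new

We show that Bernstein's inequality is unnecessary. If $m_1,\dots,m_r$ generate $M$ on the left, then the kernel of
$$b\longmapsto(m_1b,\dots,m_rb)$$
is a proper *two-sided* ideal of $A$, and is therefore zero. This observation supplies the only lower bound that the theorem needs.

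Bernstein's inequality is thus replaced by the simplicity of $A$. Every proof must use or establish that fact, since it is the case $f=\mathrm{id}$ of the theorem. The rest is rank–nullity. We use no Hilbert polynomials of modules, no noetherianity, and no result about $A_{2n}(k)$-modules.

The individual devices are classical. The inclusion (1) below appears in [LT]. That inclusion, the embedding of a ring modulo an annihilator in $M^r$, and the drop in growth caused by a non-zero-divisor are standard in the theory of Gelfand–Kirillov dimension; see [BK] and [KL, Chapters 3 and 5]. The contribution here is that they suffice to prove the whole theorem.

Sections 2 and 3 contain the complete proof. Section 4, which is not needed for it, extends the theorem to all finitely generated simple domains of finite Gelfand–Kirillov dimension.

## 2. Notation and three basic facts

All dimensions are over $k$, and a product of subspaces means the span of the products.

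The monomials $x^\alpha\partial^\beta$ form a basis of $A$ [C, Chapter 1]. Let $B_i$ be the span of those of degree $|\alpha|+|\beta|\le i$.

**(A)** *The function $h(i)=\dim B_i=\binom{i+2n}{2n}$ is a polynomial in $i$ of degree $2n$.*

**(B)** *We have $B_iB_j=B_{i+j}$, and $A$ has no zero divisors.* Indeed, reordering a product of generators changes it only by terms of lower degree. So top-degree parts multiply as commutative polynomials.

**(C)** *The ring $A$ is simple.* Indeed, the maps $[\partial_j,\,\cdot\,]$ and $[\,\cdot\,,x_j]$ preserve two-sided ideals and act on the basis as the $2n$ formal partial derivatives. In characteristic zero, a nonconstant polynomial has a nonzero partial derivative. So a nonzero element of least degree in a two-sided ideal is a scalar.

Suppose that a finite-dimensional subspace $V$ generates a nonzero bimodule $M$, and put
$$M_i=\sum_{p+q=i}B_pVB_q .$$
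Then $M$ is *holonomic* if $\dim M_i$ lies between two positive multiples of $i^{2n}$ for all large $i$. This is the usual definition, as in [LT]: $(M_i)$ is the standard filtration of $M$ as an $A_{2n}(k)$-module, and the condition says that its growth degree is exactly $2n$.

## 3. Proof of the theorem

We treat left generators. The proof for right generators is the mirror image.

Let $M=AV$, where $V$ is spanned by $m_1,\dots,m_r$. Since $VB_1$ is finite-dimensional, $VB_1\subseteq B_DV$ for some $D\ge1$. Applying this inclusion $i$ times gives
$$VB_i\subseteq B_{Di}V. \tag{1}$$

Because $M=AV$, the linear map $b\mapsto(m_1b,\dots,m_rb)$ has kernel $\{b\in A: Mb=0\}$. This is a proper two-sided ideal, so it is zero by (C). Restricting the map to $B_i$ gives
$$h(i)\le r\dim VB_i. \tag{2}$$

**Part 1.** By (1), we have $VB_i\subseteq M_i\subseteq B_{Di}V$. Together with (2), this gives
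$$h(i)/r\ \le\ \dim M_i\ \le\ r\,h(Di). \tag{3}$$
So $M$ is holonomic by (A).

**Part 2.** Let $M=Am$, and take $V=km$ and $r=1$. Suppose that $am=0$ for some nonzero $a\in B_d$. Consider the linear map
$$B_{Di+d}\longrightarrow M,\qquad b\longmapsto bm .$$
Its kernel contains $B_{Di}\,a$, which has dimension $h(Di)$ by (B). Its image contains $mB_i$ by (1), and so has dimension at least $h(i)$ by (2). Hence
$$h(i)\ \le\ h(Di+d)-h(Di)\qquad\text{for all } i. \tag{4}$$
The left side is a polynomial in $i$ of degree $2n$. On the right side, the terms of degree $2n$ cancel. So (4) fails for large $i$. Therefore no nonzero element of $A$ kills $m$ on the left, and $M$ is free on $m$.

Now let $N$ be a proper sub-bimodule of $M$. The previous paragraph applies to the nonzero bimodule $M/N$ with its left generator $m+N$. Thus $am\in N$ implies $a=0$, so $N=0$. Hence $M$ is simple.

**Part 3.** The element $1$ generates $A^f$ on the left and ${}^fA$ on the right. Apply parts 1 and 2. ∎

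## 4. Complements

### 4.1. The graph alone

If one wants only the simplicity of $A^f$, the proof reduces to the following.

> Let $I$ be a left ideal with $If(A)\subseteq I$, and let $0\ne a\in I\cap B_d$. Choose $D$ with $f(B_1)\subseteq B_D$. Then $f$ induces a linear map $B_i\to B_{Di+d}/B_{Di}\,a$. The source has dimension of order $i^{2n}$ and the target has dimension $O(i^{2n-1})$, so the kernel is nonzero for large $i$. Thus $f^{-1}(I)\neq0$. But $f^{-1}(I)$ is a two-sided ideal, so it contains $1$. Hence $I=A$.

### 4.2. Tensor products and rank one

If the $m_i$ generate $M$ on the left and the $m'_j$ generate $M'$ on the left, then the $m_i\otimes m'_j$ generate $M\otimes_AM'$ on the left. So part 1 also gives the statement in [LT] that the holonomic bimodules finitely generated on the left form a monoidal category. The same holds on the right.

The simplicity of bimodules of rank one, considered in [KF], follows from the same count. Here we use the standard fact that $A$ is noetherian, and hence an Ore domain.

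Let $M$ be a left finitely generated bimodule. Its left torsion elements form a sub-bimodule $T$. This has finitely many left generators $m_1,\dots,m_r$, and for some $d$ each of them is killed by a nonzero element of $B_d$. If $T\ne0$, then (1), (2) and rank–nullity give
$$h(i)/r\ \le\ \sum_{j=1}^r\dim B_{Di+d}\,m_j\ \le\ r\bigl(h(Di+d)-h(Di)\bigr),$$
which is impossible. So every left finitely generated bimodule is left torsion-free. Each nonzero subquotient bimodule of $M$ therefore has positive left rank. Since rank is additive, the length of $M$ as a bimodule is at most its left rank.

### 4.3. Other algebras

**Proposition.** *Let $R$ be a finitely generated algebra over any field. Suppose that $R$ is a simple domain of finite Gelfand–Kirillov dimension, and let $M$ be a nonzero $R$-bimodule.*

1. *If $M$ is finitely generated on one side, then its Gelfand–Kirillov dimension as a bimodule equals $\operatorname{GKdim}R$.*
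2. *If $M$ is cyclic on one side, then it is free of rank one on that side and simple as a bimodule. In particular, the graph of every endomorphism of $R$ is simple.*

*Proof.* Let $B_1$ be a finite-dimensional generating subspace containing $1$. Put $B_i=B_1^i$ and $h(i)=\dim B_i$. By hypothesis, $h(i)=O(i^s)$ for some $s$. The proofs of (1)–(3) are unchanged, and (3) gives the first assertion.

For the second, let $M=Rm$ and suppose that $am=0$ with $0\ne a\in B_d$ and $d\ge1$. The proof of (4), applied to $B_{j+d}$, gives
$$h(i)\le h(j+d)-h(j)\qquad\text{for every } j\ge Di.$$
Sum over $j=Di,\ Di+d,\ \dots,\ Di+(i-1)d$. This gives $i\,h(i)\le h(Ci)$, where $C=D+d$. Iterating, we get $h(C^ti)\ge i^t$ for all $i,t\ge1$. For a fixed $t>s$, this contradicts $h(i)=O(i^s)$. So $M$ is free on $m$, and simplicity follows as in Section 3. ∎

**An example where Bernstein's inequality fails.** The following algebra is a quantum torus of the kind studied by McConnell and Pettit [MP]. Let $R$ be generated over $\mathbb Q$ by $u^{\pm1},v^{\pm1},w^{\pm1}$, with relations
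$$uv=vu,\qquad uw=2wu,\qquad vw=3wv.$$
It is a skew Laurent extension of $\mathbb Q[u^{\pm1},v^{\pm1}]$, with basis $u^av^bw^c$ for $a,b,c\in\mathbb Z$. It is a domain of Gelfand–Kirillov dimension $3$.

Conjugation by $u$ and by $w$ multiplies $u^av^bw^c$ by $2^c$ and by $2^{-a}3^{-b}$, respectively. These pairs of eigenvalues distinguish the monomials. So every nonzero two-sided ideal contains a monomial, which is a unit. Thus $R$ is simple, and the Proposition applies.

The left module $L=R/(R(u-1)+R(v-1))$ and the right module $L'=R/((u-1)R+(v-1)R)$ each have the classes of the $w^c$ as a basis. On these bases $u$ and $v$ act diagonally and $w$ acts by a shift. Hence $L\otimes_{\mathbb Q}L'$ is a finitely generated bimodule of Gelfand–Kirillov dimension $2$. The analogue of Bernstein's inequality for $R\otimes R^{\mathrm{op}}$ would require dimension at least $3$. So the argument of this paper does not contain a disguised proof of that inequality.

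**Some finiteness hypothesis is needed.** The Weyl algebra $A_\infty$ on countably many pairs $x_j,\partial_j$ is a simple domain. Let $f$ be the shift $x_j\mapsto x_{j+1}$, $\partial_j\mapsto\partial_{j+1}$. Since $x_1$ commutes with the image of $f$, the left ideal $A_\infty x_1$ is a nonzero proper sub-bimodule of the graph.
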